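# A sharp sieve condition for $L_2$ posterior contraction in random-design regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie, Jin and Xu proved a generic theorem on posterior contraction in the integrated $L_2$ norm. It assumes a sup-norm bound on the sieve, which in their applications forces smoothness above half the dimension. We replace that bound by a condition on a chaining functional of the sieve. Their hypothesis says that this functional is zero. We show that it may be as large as $c\sqrt n$, and that contraction can fail when it is below $6\sqrt n$. The theorem needs no basis, no conjugacy, no assumption on the design distribution and no boundedness of the true function. We apply it to all bounded Gaussian priors and to hierarchical priors built from stationary kernels, trees and shallow networks.

## 1. Introduction

We observe $\mathcal D=(X_i,Y_i)_{i\le n}$, $n\ge2$, where
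$$Y_i=f_0(X_i)+\xi_i .$$
The $X_i$ are i.i.d. from an arbitrary probability space $(\mathcal X,\mu)$, and $f_0\in L_2(\mu)$. The $\xi_i$ are independent Gaussian errors whose known variance is normalised to one.

Write $\|\cdot\|$ for the $L_2(\mu)$ norm, $\|\cdot\|_n$ for the empirical norm, and $B_\infty$ for the unit ball of the supremum norm. The prior $\Pi$ lives on square-integrable functions, with $(f,x)\mapsto f(x)$ measurable. Put
$$Z=\int\prod_i\frac{p_f}{p_{f_0}}(X_i,Y_i)\,\Pi(df),\qquad d_H(f,g)=\big\||f-g|\wedge1\big\|,$$
where $p_f$ is the density of one observation. The metric $d_H$ is equivalent to the Hellinger distance. The posterior *contracts at rate $\epsilon_n$* if its expected mass outside the ball of radius $M_n\epsilon_n$ around $f_0$ tends to zero for every $M_n\to\infty$. The letters $c,C$ denote positive constants.

Classical theory gives contraction in $d_H$ [3] and in $\|\cdot\|_n$ [4]. Neither controls $\|\cdot\|$, because a function can have tall thin spikes between the design points.

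### Previous results

Xie, Jin and Xu [1, Theorem 2.1] prove $L_2$ contraction at rate $\epsilon_n$ under prior mass and local entropy conditions. They also assume that every $f$ in the sieve satisfies
$$\|f-f_0\|_\infty\le\sqrt{m_n}\,\|f-f_0\|+\delta,\qquad m_n\epsilon_n^2\to0. \tag{1}$$
For the usual value $m_n\asymp n\epsilon_n^2$, this requires $\epsilon_n=o(n^{-1/4})$, that is, smoothness above $d/2$ in dimension $d$. The same threshold appears for Gaussian priors in [5].

The best later results I know are due to Rosa [2], who removes this threshold for two classes of priors.

- For Gaussian priors, he assumes polynomial eigenvalue decay, an embedding into $L_\infty$, and a bounded $f_0$ satisfying a source condition.
- For random series in a fixed basis, including some hierarchical Gaussian processes, he uses the matrix Bernstein inequality. This needs bounds on the basis functions and a uniformly small tail beyond about $n/\log n$ terms.

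Outside such linear settings, it is common to clip the posterior draws [6, 7] or to restrict the prior to bounded functions, as is done for tree ensembles in [8, §6.1]. Pati, Bhattacharya and Cheng [9] obtain $L_1$ rates for a rescaled squared-exponential process.

### What is new

1. **A generic theorem.** Theorem 1 applies to arbitrary priors and contains the theorem of [1] as the case where our functional vanishes.
2. **The optimal range for (1).** If the inequality in (1) holds on $K$ symmetric convex sets covering the centred sieve, then $m_n\log(nK)\le cn$ suffices (Theorem 6). For a single linear space this is Rosa's threshold. Our sets need not be linear, and $K$ may be exponentially large.
3. **All bounded Gaussian priors.** The $L_2$ prior mass condition alone implies $L_2$ contraction at the same rate, for every $\mu$ and every $f_0\in L_2(\mu)$ (Theorem 8).
4. **Hierarchical priors with no fixed basis.** For a large class of conditionally Gaussian priors, Hellinger rates are $L_2$ rates up to a factor $\log^{3/2}n$ (Theorem 9 and its examples).
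5. **Sharpness.** The conditions in Theorems 1 and 6 are optimal up to constants (Theorem 11).

Sharpness is meant in the worst case over priors. I do not claim that the logarithm in item 4 is optimal. Rosa's Gaussian theorem allows non-Gaussian errors and does not assume bounded sample paths, so it is not formally contained in Theorem 8.

## 2. The main theorem

Call nonempty sets $T_k\subset\mathbb R^N$, $k\ge0$, *admissible* if $T_0=\{0\}$ and $|T_k|\le2^{2^k}$. Let $d_k(t)$ be the $\ell_\infty$ distance from $t$ to $T_k$. For $T\subset\mathbb R^N$ and $a\ge0$ define
$$\gamma_a(T)^2=\inf_{(T_k)}\ \sup_{t\in T}\ \sum_{k\ge0}2^k\,(d_k(t)-a)_+^2 .$$
This is a version of Talagrand's functional $\gamma_{2,2}$ [10] in which errors below level $a$ cost nothing. For a class $\mathcal U$ of functions put
$$\Gamma_a(\mathcal U)=\sup_{x\in\mathcal X^{2n}}\gamma_a\big(\{(u(x_i))_{i\le2n}:u\in\mathcal U\}\big),\qquad \Delta_a(\mathcal U)=\sup_{u\in\mathcal U}(\|u\|_\infty-a)_+ .$$
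The term $k=0$ shows that $\Delta_a\le\Gamma_a$. The definition also gives
$$\mathcal U\subset s\mathcal V+bB_\infty,\quad a\ge sa'+b\quad\Longrightarrow\quad\Gamma_a(\mathcal U)\le s\,\Gamma_{a'}(\mathcal V), \tag{2}$$
and the same holds for $\gamma$.

**Theorem 1.** *There are absolute constants $c_0,C_0>0$ with the following property. Let $\mathcal F$ be a measurable set of functions, $f_*\in L_2(\mu)$, $\rho>0$ and $r\ge C_0\rho$. Put*
$$\mathcal A=\{f\in\mathcal F:\|f-f_*\|>r\},\qquad \mathcal U=\Big\{\frac{f-f_*}{\|f-f_*\|}:f\in\mathcal A\Big\},$$
*and assume*
$$\Gamma_{c_0/\rho}(\mathcal U)<c_0\sqrt n. \tag{$\ast$}$$
*With $\Delta=\Delta_{c_0/\rho}(\mathcal U)$ and the convention $e^{-1/0}=0$, let*
$$\mathcal R=P(Z<e^{-n\rho^2})+e^{n\rho^2}\Pi(\mathcal F^c)+5e^{-n\rho^2}+2e^{-c_0^2n/\Delta^2}+C_0\frac{\|f_*-f_0\|^2}{r^2}.$$

*(i) We have $E\,\Pi(\|f-f_*\|>r\mid\mathcal D)\le\mathcal R+E\,\Pi(d_H(f,f_*)>\rho\mid\mathcal D)$.*

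*(ii) Let $\mathcal N\subset L_2(\mu)$ be countable, and suppose each $f\in\mathcal A$ has an $h\in\mathcal N$ with $\|f-h\|\le\|h-f_*\|/4$. Then*
$$E\,\Pi(\|f-f_*\|>r\mid\mathcal D)\le\mathcal R+S,\qquad S=\sum_{h\in\mathcal N}e^{-n\|h-f_*\|^2/32}.$$

Part (i) transfers a Hellinger rate to $L_2$. Part (ii) gives a rate directly from local entropy. Allowing $f_*\ne f_0$ lets us treat unbounded $f_0$.

**The theorem of [1] is a special case.** In their notation, take $f_*=f_0$, $r=M\epsilon_n$ and $\rho^2=(3D/2+1)\underline\epsilon_n^2$. Their Lemma 2.3 and their two prior conditions make the first two terms of $\mathcal R$ tend to zero. By (1), for large $M$ and $n$,
$$\|u\|_\infty\le\sqrt{m_n}+\delta/(M\epsilon_n)\le c_0/\rho\qquad(u\in\mathcal U).$$
Hence $\Gamma_{c_0/\rho}(\mathcal U)=\Delta=0$.

They cover the shell $j\epsilon_n<\|f-f_0\|\le(j+1)\epsilon_n$ by $N_{nj}$ balls of radius $j\epsilon_n/(4\sqrt2)$. These covers give $S\le\sum_{j\ge M}N_{nj}e^{-nj^2\epsilon_n^2/50}$, which tends to zero by their entropy condition. As their proof requires, we read that condition with the exponent constant of their test, which is at most $1/256$.

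The following standard bound handles the first term of $\mathcal R$ in general.

**Lemma 2.** *If $\Pi(\|f-f_0\|\le\epsilon)\ge e^{-n\epsilon^2}$ and $n\epsilon^2\ge1$, then $P(Z<e^{-n\rho^2})\le3\epsilon^2/\rho^2$.*

*Proof.* Let $g=f-f_0$, and let a bar denote the average under the prior conditioned on $\|g\|\le\epsilon$. Jensen's inequality gives
$$-\log Z\le n\epsilon^2+\Big|\sum_i\xi_i\bar g(X_i)\Big|+\frac12\sum_i\overline{g^2}(X_i).$$
The right side is nonnegative and has mean at most $3n\epsilon^2$. Apply Markov's inequality. ∎

## 3. Proof of Theorem 1

Write $u^{>b}=u\,1\{|u|>b\}$. We show that large values of $u$ which carry $L_2$ mass are seen by the design, and that a small family of linear tests detects them. What remains is essentially bounded.

The decomposition into dyadic levels resembles arguments for the restricted isometry property [11]. Dai, Kosov and Murasko [12] use $\gamma_{2,2}$ for two-sided sampling inequalities, with an iterated-logarithm loss. Our inequality is one-sided and has no such loss.

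### 3.1 Level sets

**Lemma 3.** *Let $T\subset\mathbb R^N$, $a>0$, $\gamma_a(T)<G$ and $\Lambda=\{2a,4a,8a,\dots\}$. There are admissible sets $T_k$ and, for $t\in T$ and $\lambda\in\Lambda$, an integer $k(t,\lambda)$ and a point $\tau\in T_{k(t,\lambda)}$, such that the vectors*
$$s_{t,\lambda}(i)=\operatorname{sign}(\tau_i)\,1\{|\tau_i|>2\lambda\}$$
*have the following properties.*

*(a) If $s_{t,\lambda}(i)\ne0$, then $s_{t,\lambda}(i)\,t_i>\lambda$. If $|t_i|>6a$, then $s_{t,\lambda}(i)\neq0$ for some $\lambda\ge|t_i|/6$.*

*(b) If $k(t,\lambda)=0$, then $s_{t,\lambda}=0$. Otherwise $\lambda<2(\|t\|_\infty-a)$. Moreover,*
$$\sum_{\lambda:\,k(t,\lambda)\ge1}\lambda^22^{k(t,\lambda)}\le11G^2.$$

*(c) The vector $\psi_t=\sum_\lambda\lambda s_{t,\lambda}$ takes at most $e^{6G^2/a^2}$ values as $t$ ranges over $T$. It satisfies $|\psi_t(i)|\ge|t_i^{>6a}|/6$ and $t_i\psi_t(i)\ge\psi_t(i)^2/2$.*

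*Proof.* Take admissible sets witnessing $\gamma_a(T)<G$. Let $k(t,\lambda)$ be the least $k$ with $d_k(t)\le\lambda$. It exists because the series defining $\gamma_a$ converges. Let $\tau$ be a nearest point to $t$ in that $T_k$.

(a) The first claim follows from $|t_i-\tau_i|\le\lambda$. For the second, take the largest $\lambda\in\Lambda$ with $3\lambda<|t_i|$.

(b) If $k=0$, then $\tau=0$. If $k=k(t,\lambda)\ge1$, then both $\|t\|_\infty$ and $d_{k-1}(t)$ exceed $\lambda\ge2a$. Hence $\lambda<2(\|t\|_\infty-a)$ and $\lambda<2(d_{k-1}(t)-a)$. The sum of $\lambda^2$ over levels with a given value of $k$ is therefore at most $\frac{16}3(d_{k-1}(t)-a)_+^2$. Multiplying by $2^k$ and summing gives at most $\frac{32}3G^2$.

(c) By (b), $s_{t,\lambda}$ is either zero or determined by a point of some $T_k$ with $k\ge1$ and $2^k\le11G^2/\lambda^2$. For fixed $\lambda$ it thus takes at most $4^{11G^2/\lambda^2}$ values. Since $\sum_\Lambda\lambda^{-2}=1/(3a^2)$, the count follows.

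By (a), all nonzero terms of $\psi_t(i)$ have the sign of $t_i$, and $|\psi_t(i)|\le2|t_i|$. Together with the second claim of (a), this gives both inequalities. ∎

### 3.2 The design sees the large values

**Lemma 4.** *Let $a>0$, $\Gamma_a(\mathcal U)<G$, $\Delta=\Delta_a(\mathcal U)$ and $z>0$. Let $Q$ be a finite measure on $\mathcal U$ for which evaluation is jointly measurable. With probability at least $1-2e^{-z}$, for $Q$-almost every $u$,*
$$\|u^{>18a}\|\le24\|u^{>6a}\|_n+\frac{102G+48\Delta\sqrt z}{\sqrt n}. \tag{3}$$

*Proof.* We may assume $\Delta>0$.

*Random splitting.* Fix $n$ pairs of points of $\mathcal X$, and let $T\subset\mathbb R^{2n}$ be the restriction of $\mathcal U$ to them. Form $I\subset\{1,\dots,2n\}$ by choosing one index from each pair, independently and uniformly. For any fixed index set $A$, considering each pair separately gives $Ee^{-|A\cap I|}\le e^{-|A|/3}$. Hence
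$$P\big(|A|>3|A\cap I|+3y\big)\le e^{-y}. \tag{4}$$

Apply Lemma 3 with $3a$ in place of $a$. By (b), only levels below $2\Delta$ matter. List them as $\lambda_0>\lambda_1>\cdots$, so that $6a\le\lambda_j\le2^{1-j}\Delta$. Apply (4) to each set $\{i:|\tau_i|>2\lambda_j\}$ with $\tau\in T_k$ and $k\ge1$, using $y=2^{k+1}+j+z$. The total failure probability is at most
$$\sum_{k\ge1}\sum_{j\ge0}2^{2^k}e^{-2^{k+1}-j-z}\le e^{-z}.$$

Outside this event, fix $t\in T$ and let $A_j$ be the support of $s_{t,\lambda_j}$. Lemma 3(a), Lemma 3(b) and $\Delta\le G$ give
$$\begin{aligned}\frac1{36}\sum_{i\le2n}(t_i^{>18a})^2&\le\sum_j\lambda_j^2|A_j|\\&\le3\sum_j\lambda_j^2|A_j\cap I|+66G^2+12\Delta^2\sum_{j\ge0}4^{-j}(j+z)\\&\le4\sum_{i\in I}(t_i^{>6a})^2+72G^2+16\Delta^2z.\end{aligned}$$

*Ghost sample.* Let $X'$ be an independent copy of the design, with empirical norm $\|\cdot\|_n'$. Swapping $X_i$ and $X_i'$ preserves the joint law. So with probability at least $1-e^{-z}$, for $Q$-almost every $u$,
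$$\|u^{>18a}\|_n'\le12\|u^{>6a}\|_n+(51G+24\Delta\sqrt z)/\sqrt n. \tag{5}$$

Now fix a design for which (3) fails on a set of positive $Q$-measure. For $u$ in that set, put $v=u^{>18a}$. Then $\|v\|>102\Delta/\sqrt n$, and $\|v\|_\infty\le a+\Delta\le2\Delta$ because $v\neq0$. By Chebyshev's inequality, $\|v\|_n'\ge\|v\|/2$ with probability at least $1/2$, and in that case $u$ violates (5).

By Fubini's theorem, with conditional probability at least $1/2$, (5) fails on a set of positive $Q$-measure. Such designs therefore have probability at most $2e^{-z}$. ∎

### 3.3 The tests

Put $a=c_0/\rho$, $G=c_0\sqrt n$ and $u_f=(f-f_*)/\|f-f_*\|$. Let
$$\eta_1=1/100,\qquad\eta_2=\eta_1/48,\qquad\eta_3=\eta_2/36.$$
We choose $c_0\le\eta_1/300$ small, and then $C_0$ large.

For a fixed design $X$, any set $\mathcal B$ and any test $\phi$, Fubini's theorem gives
$$E\big[\Pi(\mathcal B\mid\mathcal D)1\{Z\ge e^{-n\rho^2}\}\,\big|\,X\big]\le E_{f_0}[\phi\mid X]+e^{n\rho^2}\int_{\mathcal B}E_f[1-\phi\mid X]\,\Pi(df). \tag{6}$$
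Both $\mathcal B$ and $\phi$ may be chosen separately for each design. The event $Z<e^{-n\rho^2}$ and the choice $\mathcal B=\mathcal F^c$, $\phi=0$ account for the first two terms of $\mathcal R$.

For a nonzero $\psi\in\mathbb R^n$ let
$$W_\psi=\frac{\sum_i\psi_i\,(Y_i-f_0(X_i))}{\sqrt n\,\|\psi\|_n}.$$
Given $X$, under $f$ this is normal with variance one and mean $\sqrt n\langle f-f_0,\psi\rangle_n/\|\psi\|_n$. Zero vectors are omitted from the tests below.

**Step 1: good designs.** Apply Lemma 4 with $z=c_0^2n/\Delta^2$, taking for $Q$ the image of $\Pi|_{\mathcal A}$ under $f\mapsto u_f$. Apply Markov's inequality to $\|f_*-f_0\|_n^2$. Outside an event whose probability is bounded by the last two terms of $\mathcal R$,
$$\|f_*-f_0\|_n\le\eta_3r,\qquad\|u_f^{>18a}\|\le24\|u_f^{>6a}\|_n+\eta_1/2$$
for $\Pi$-almost all $f\in\mathcal A$. (If $\Delta=0$, the second inequality is trivial.) For such designs, $\mathcal A$ is, up to a null set, the union of
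$$\mathcal A_1=\{f\in\mathcal A:\|u_f^{>6a}\|_n>\eta_2\},\qquad\mathcal A_2=\{f\in\mathcal A:\|u_f^{>6a}\|_n\le\eta_2,\ \|u_f^{>18a}\|\le\eta_1\}.$$

**Step 2: the set $\mathcal A_1$.** Apply Lemma 3(c) to the restriction of $\mathcal U$ to the design. It gives at most $e^{6n\rho^2}$ vectors $\psi$. For $f\in\mathcal A_1$, the corresponding vector has $\|\psi\|_n>\eta_2/6$, and
$$\frac{\langle f-f_0,\psi\rangle_n}{\|\psi\|_n}\ge\frac r2\|\psi\|_n-\eta_3r\ge2\eta_3r.$$
Reject if some $W_\psi$ exceeds $\eta_3r\sqrt n$. The type I error is at most $e^{6n\rho^2-\eta_3^2nr^2/2}$. The type II error on $\mathcal A_1$ is at most $e^{-\eta_3^2nr^2/2}$. For large $C_0$, (6) bounds the contribution of $\mathcal A_1$ by $2e^{-n\rho^2}$.

**Step 3: proof of (i).** Let $f\in\mathcal A_2$. We have $|f-f_*|\ge2\rho|u_f|$ everywhere, and $2\rho|u_f|\le36c_0\le1$ wherever $|u_f|\le18a$. Hence
$$d_H(f,f_*)\ge2\rho\,\|u_f-u_f^{>18a}\|\ge2\rho(1-\eta_1)>\rho .$$
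This proves (i).

**Step 4: proof of (ii).** We use a clipped version of the local tests in [1, 13]. For $h\in\mathcal N$ let $t=\|h-f_*\|$, let $[\,\cdot\,]$ denote clipping to $[-23at,23at]$, and put $\psi_h=[h-f_*]$. Reject if $W_{\psi_h}>t\sqrt n/4$ for some $h$. The type I error is at most $S$.

Fix $f\in\mathcal A$ with $\|u_f^{>18a}\|\le\eta_1$, a condition that does not involve the design. Take the first $h$ with $\|f-h\|\le t/4$, and put $g=f-f_*$. Then $r<\|g\|\le5t/4$. The clipping level thus exceeds $18a\|g\|$, so
$$|g-[g]|\le\tfrac54t\,|u_f^{>18a}|. \tag{7}$$
Both $y\mapsto[y]$ and $y\mapsto y-[y]$ are 1-Lipschitz. Therefore
$$\|[g]-\psi_h\|\le t/4,\qquad t\ge\|\psi_h\|\ge t-t/4-\|g-[g]\|\ge0.73\,t.$$

These two functions are bounded by $46at$. Bernstein's inequality applied to their squares shows that
$$\|\psi_h\|_n\ge0.7\,t,\qquad\|[g]-\psi_h\|_n\le0.3\,t, \tag{8}$$
except with probability $2e^{-cn/a^2}$, where $c$ is absolute. For small $c_0$ this probability is at most $2e^{-2n\rho^2}$.

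If the design is good, $f\in\mathcal A_2$ and (8) holds, then (7) gives
$$\frac{\langle f-f_0,\psi_h\rangle_n}{\|\psi_h\|_n}\ge\|\psi_h\|_n-\|[g]-\psi_h\|_n-\|g-[g]\|_n-\|f_*-f_0\|_n\ge\frac{3t}8 .$$
The conditional type II error is then at most $e^{-nt^2/128}\le e^{-nr^2/200}\le e^{-2n\rho^2}$.

Integrate (6) over good designs and exchange the integrals over $X$ and $f$. The contribution of $\mathcal A_2$ is at most $S+3e^{-n\rho^2}$. This proves (ii). ∎

## 4. Convex sieves

**Lemma 5.** *(a) Let $\mathcal E=\{A\beta:|\beta|_2\le1\}\subset\mathbb R^N$ for a matrix $A$, and let $\zeta$ be a standard Gaussian vector. Then $\gamma_0(\mathcal E)\le C\,E\|A\zeta\|_\infty$.*

*(b) If $T=T^1\cup\dots\cup T^K$, then*
$$\gamma_0(T)^2\le2\max_l\gamma_0(T^l)^2+4\log_2(2K)\sup_{t\in T}\|t\|_\infty^2.$$

*Proof.* (a) We combine two published results. Let $e_k$ be the least radius at which $2^{2^k}$ sup-norm balls cover $\mathcal E$, using one ball when $k=0$.

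Talagrand's theorem on 2-convex bodies ([10, §4.1]; see also [14]) gives partitions of $\mathcal E$ into at most $2^{2^k}$ cells, with one cell when $k=0$, such that
$$\sup_{t\in\mathcal E}\sum_k2^k\operatorname{diam}_\infty(A_k(t))^2\le C\sup_k2^ke_k^2 .$$
Here $A_k(t)$ is the cell containing $t$. The dual Sudakov inequality [15, §3.3] gives $2^{k/2}e_k\le C\,E\|A\zeta\|_\infty$. Choose one point in each cell, taking $0$ when $k=0$.

(b) Let $k_0$ be the least integer with $2^{k_0}\ge\log_2(2K)$. Take $T_k=\{0\}$ for $k\le k_0$. For $k>k_0$ take $T_k=\bigcup_lT^l_{k-1}$, where $(T^l_k)_k$ is a nearly optimal admissible sequence for $T^l$. This sequence is admissible and gives the bound. ∎

**Theorem 6.** *There are absolute constants $c_1,C_1$ with the following property. Let $\mathcal C_1,\dots,\mathcal C_K$ be symmetric convex sets of functions on which*
$$\|g\|_\infty\le\sqrt m\,\|g\|+\delta .$$
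*Suppose each $f\in\mathcal F$ can be written as $f=f_*+g+b$, with $g\in\bigcup_l\mathcal C_l$, $\|b\|_\infty\le\delta$ and $\|b\|\le r$. If*
$$r\ge C_1(1+\delta)\rho\qquad\text{and}\qquad m\log(nK)\le c_1n,$$
*then $(\ast)$ holds and $e^{-c_0^2n/\Delta^2}\le1/n$.*

*In particular, for such sieves with $f_*=f_0$, Theorem 2.1 of [1] holds with $m_n\epsilon_n^2\to0$ replaced by $m_n\log(nK_n)\le c_1n$.*

*Proof.* Fix $l$ and $x$. The function $(g,\ell)\mapsto g(x)-\langle\ell,g\rangle$ is affine in each argument. It is weakly continuous in $\ell$ on the weakly compact ball $\|\ell\|\le\sqrt m$. The minimax theorem gives
$$\min_{\|\ell\|\le\sqrt m}\ \sup_{g\in\mathcal C_l}\big(g(x)-\langle\ell,g\rangle\big)=\sup_{g\in\mathcal C_l}\big(g(x)-\sqrt m\|g\|\big)\le\delta .$$
By symmetry, a minimiser $\ell_x$ satisfies $|g(x)-\langle\ell_x,g\rangle|\le\delta$ on $\mathcal C_l$.

For $f\in\mathcal A$ we have $\|g\|\le2\|f-f_*\|$. So on any $2n$ points, $\mathcal U$ lies within sup-distance $2\delta/r\le c_0/\rho$ of a union of $K$ ellipsoids of the form
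$$\{(\langle\ell_{x_i},\beta\rangle)_{i\le2n}:\|\beta\|\le2\}.$$
The Gaussian vector associated with each ellipsoid has coordinate variances at most $4m$. Its expected sup norm is thus at most $C\sqrt{m\log n}$. Lemma 5 and (2) give
$$\Gamma_{c_0/\rho}(\mathcal U)^2\le Cm\log(nK),\qquad\Delta^2\le4m .$$
Take $c_1$ small. ∎

As an example, consider the block prior of Gao and Zhou [13]. Let $(\varphi_j)$ be orthonormal in $L_2(\mu)$ with $\sum_{j\le J}\varphi_j^2\le AJ$ for all $J$, and write $f=\sum\beta_j\varphi_j$. Given a variance $V_\ell$, the coefficients in the block $\lfloor e^\ell\rfloor\le j<\lfloor e^{\ell+1}\rfloor$ are independent $N(0,V_\ell)$. The $V_\ell$ are independent, with densities in the class of [13, §2.2].

We use two facts from [13]. First, $P(V_\ell>e^{-\ell^2})\le e^{-ce^\ell}$. Second, if $f_0=\sum\beta_{0j}\varphi_j$ with $\sum j^{2\alpha}\beta_{0j}^2<\infty$, their Theorem 2.1 gives
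$$\Pi(\|f-f_0\|\le\epsilon_n)\ge e^{-Cn\epsilon_n^2},\qquad\epsilon_n=n^{-\alpha/(2\alpha+1)}.$$

**Corollary 7.** *For every $\alpha>0$ and every such $f_0$, bounded or not, the posterior of the unmodified block prior contracts in $L_2$ at rate $n^{-\alpha/(2\alpha+1)}$.*

The regression results in [1] and [13] require $\alpha>1/2$.

*Proof.* Fix a large $M$, and put $\rho=M\epsilon_n$ and $r=M^2\epsilon_n$. Let $L$ be least with $e^L\ge C'n\rho^2$, where $C'$ is large, and put $J=\lfloor e^L\rfloor-1$. Let $P_J$ be the projection on the first $J$ basis functions.

Recall that $P(\chi_k^2>5k)\le e^{-k}$. So, with prior probability at least $1-e^{-2n\rho^2}$, every block $\ell\ge L$ has $\sum\beta_j^2\le5e^{\ell+1-\ell^2}$. On this event, Cauchy–Schwarz gives
$$\|f-P_Jf\|_\infty\le C\sum_{\ell\ge L}e^{\ell-\ell^2/2}\le\epsilon_n$$
for large $n$, because $L\asymp\log n$.

Take $\mathcal F=\{\|f-P_Jf\|_\infty\le\epsilon_n\}$ and $f_*=P_Jf_0$, so that $\|f_*-f_0\|\le C\epsilon_n$. Theorem 6 applies with $K=1$, $\delta=1$ and $m=AJ=o(n/\log n)$.

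For $t=2^ir$, $i\geq 0$, the volume bound gives a $t/5$-net of size $41^J$ for the shell $t<\|f-f_*\|\le2t$ of $\mathcal F$. Its points satisfy $\|h-f_*\|\ge4t/5$. Since $J\le CM^2n\epsilon_n^2$,
$$S\le\sum_{i\ge0}41^Je^{-4^inr^2/50}\to0$$
for large $M$. By Lemma 2, $\limsup_n\mathcal R\le C/M^2$. Apply Theorem 1(ii) and let $M\to\infty$. ∎

## 5. Gaussian and conditionally Gaussian priors

A *bounded Gaussian prior* is a centred Gaussian Borel measure on a separable Banach space of bounded measurable functions, with the supremum norm. Let $H_1$ be the unit ball of its reproducing kernel Hilbert space. As in [16], we build sieves from Borell's inequality,
$$\Pi(A+RH_1)\ge\Phi\big(\Phi^{-1}(\Pi(A))+R\big).$$

**Theorem 8.** *Let $\Pi$ be a bounded Gaussian prior, with $w=\int\|f\|_\infty\,d\Pi$. Let $f_0\in L_2(\mu)$, and suppose*
$$\Pi(\|f-f_0\|\le\epsilon)\ge e^{-n\epsilon^2},\qquad n\epsilon^2\ge1 .$$
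*Then, with an absolute constant $C$, for all $M\ge1$,*
$$E\,\Pi\big(\|f-f_0\|>M(1+w)\epsilon\mid\mathcal D\big)\le C/M .$$

*Proof.* We may assume $M$ is large. Put $\rho=\sqrt M\epsilon$, $r=M(1+w)\epsilon/2$, $R=4\sqrt n\rho$ and
$$\mathcal F=(RH_1+2wB_\infty)\cap(RH_1+\{\|f\|\le\epsilon\}).$$
Markov's inequality gives $\Pi(2wB_\infty)\ge1/2$. Anderson's inequality gives $\Pi(\|f\|\le\epsilon)\ge e^{-n\epsilon^2}$. Borell's inequality then gives $\Pi(\mathcal F^c)\le2e^{-3n\rho^2}<e^{-n\epsilon^2}$. In particular, there is an $f_*\in\mathcal F$ with $\|f_*-f_0\|\le\epsilon$.

Now $\mathcal U\subset(2R/r)H_1+(4w/r)B_\infty$, and $4w/r\le c_0/\rho$. By (2) and Lemma 5(a),
$$\Delta\le\Gamma_{c_0/\rho}(\mathcal U)\le CwR/r\le C\sqrt{n/M}.$$
So $(\ast)$ holds, and Lemma 2 gives $\mathcal R\le C/M$.

By the Cameron–Martin formula, an $L_2$ ball of radius $\epsilon$ centred in $RH_1$ has prior mass at least $e^{-R^2/2-n\epsilon^2}\ge e^{-9n\rho^2}$. A packing argument therefore gives a $3\epsilon$-net of $\mathcal F$ with at most $e^{9n\rho^2}$ points. Let $\mathcal N$ consist of those net points with $\|h-f_*\|\ge r/2$. It meets the requirement of Theorem 1(ii), and
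$$S\le e^{9n\rho^2-nr^2/128}\le C/M.$$
Finally, $\|f-f_0\|>M(1+w)\epsilon$ implies $\|f-f_*\|>r$. ∎

We now let the covariance be random, with a hyperparameter of any dimension.

A *dictionary of dimension $v\ge1$* is a family of functions $\varphi_\omega:\mathcal X\to[-1,1]$, measurable in $\omega$, with the following property. On any $2n$ points and for each $0<\eta\le1$, it has a sup-norm $\eta$-net of size at most $(2n/\eta)^v$.

For $V\ge1$, let $\mathcal M_V$ be the set of measures $\nu$ on the index set with total mass at most $V$ and $\sup_x\int\varphi_\omega(x)^2\,d\nu\le1$.

**Theorem 9.** *Let $\Pi=\int\Pi_\theta\,\pi(d\theta)$. Suppose that for $\theta\in\Theta_n$, $\Pi_\theta$ is a bounded Gaussian prior with $\int\|f\|_\infty\,d\Pi_\theta\le w$ and covariance*
$$\kappa^2\int\varphi_\omega(x)\varphi_\omega(y)\,d\nu_\theta(\omega),\qquad\nu_\theta\in\mathcal M_V.$$
*Everything except $\kappa$ may depend on $n$. Let $\epsilon_n\to0$ with $n\epsilon_n^2\to\infty$, and assume:*

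*(a) $\Pi(\|f-f_0\|\le\epsilon_n)\ge e^{-n\epsilon_n^2}$;*

*(b) $\log\pi(\Theta_n^c)/(n\epsilon_n^2)\to-\infty$;*

*(c) the posterior contracts in Hellinger distance at rate $\epsilon_n$.*

*Then it contracts in $L_2(\mu)$ at rate $L_n\epsilon_n$, where $L_n=w+\sqrt{v\log(nV)}\,\log n$.*

The proof rests on a truncated form of Maurey's empirical method.

**Lemma 10.** *The set*
$$\mathcal V=\Big\{\int\beta(\omega)\varphi_\omega\,d\nu:\ \nu\in\mathcal M_V,\ \int\beta^2\,d\nu\le1\Big\}$$
*is symmetric, convex and contained in $B_\infty$. With $a_0=7\sqrt{\log(8n)/n}$,*
$$\Gamma_{a_0}(\mathcal V)^2\le Cv\log(nV)\log^2n .$$

*Proof.* Symmetry is clear, and $\mathcal V\subset B_\infty$ follows from Cauchy–Schwarz. For convexity with weights $p_i$, take $\nu=\sum p_i\nu_i$ and $\beta=\sum p_i\beta_i\,d\nu_i/d\nu$, and apply Jensen's inequality.

Fix $2n$ points and an integer $1\le m\le n$. Put $\tau=\sqrt{\log(8n)/m}$. We claim that on these points $\mathcal V$ has a $7\tau$-net of size $2^{m\ell}$, where $\ell\le Cv\log(nV)$ does not depend on $m$. We may assume $\tau\le1$.

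Let $h=\int\beta\varphi_\omega\,d\nu$ with $b^2=\int\beta^2\,d\nu\in(0,1]$. Draw $\omega$ from $\beta^2\,d\nu/b^2$, and put $\zeta=b^2/\beta(\omega)$. Then
$$E\zeta\varphi_\omega(x)=h(x),\qquad E\zeta^2\varphi_\omega(x)^2\le1,\qquad E\zeta^2\le V.$$
Let $q(x)$ be $\zeta1\{|\zeta|\le V/\tau\}\varphi_\omega(x)$ clipped to $[-1/\tau,1/\tau]$. Each of the two truncations changes the mean by at most $\tau$.

By Bernstein's inequality, the average of $m$ independent copies of $q(x)$ deviates from its mean by more than $3\tau$ with probability at most $2e^{-3m\tau^2/2}\le1/(4n)$. Some realisation of this average is therefore within $5\tau$ of $h$ at all $2n$ points.

In each of its $m$ terms, round the truncated $\zeta$ towards zero in $\tau\mathbb Z$, and replace $\varphi_\omega$ by a point of a fixed $\tau^2/V$-net. This costs at most $2\tau$. It leaves at most $(2nV+1)(2n^2V)^v$ possibilities for each term, which proves the claim.

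Take $\ell=2^{k_0}$ with $k_0\ge1$. Let $T_k=\{0\}$ for $k<k_0$. For $k\ge k_0$, let $T_k$ be the net with $m=\min(2^{k-k_0},n)$. In the sum defining $\gamma_{a_0}$, the terms with $k<k_0$ total at most $\ell$. The terms with $m=n$ vanish. Each of the at most $\log_2(2n)$ other terms is at most $49\ell\log(8n)$. ∎

*Proof of Theorem 9.* Fix a large $M$. With a large constant $C'$, put
$$\rho=M\epsilon_n,\qquad r=C'L_n\rho,\qquad R=2\kappa\sqrt n\rho,\qquad\mathcal F=R\mathcal V+2wB_\infty.$$
For $\theta\in\Theta_n$, the ball $H_1$ of $\Pi_\theta$ lies in $\kappa\mathcal V$. Borell's inequality and (b) give $\Pi(\mathcal F^c)\le2e^{-2n\rho^2}$ for large $n$. (If $\mathcal F$ is not measurable, extend $\Pi$ so that $\mathcal F$ receives its outer measure.) By (a), there is an $f_*\in\mathcal F$ with $\|f_*-f_0\|\le\epsilon_n$.

We have $\mathcal U\subset(2R/r)\mathcal V+(4w/r)B_\infty$, with $2R/r=4\kappa\sqrt n/(C'L_n)$. For large $C'$ and $n$,
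$$2Ra_0/r+4w/r\le c_0/\rho.$$
Lemma 10 and (2) now give $(\ast)$, and $\Delta\le2R/r=o(\sqrt n)$. Theorem 1(i) and Lemma 2 yield
$$E\,\Pi(\|f-f_*\|>r\mid\mathcal D)\le\frac C{M^2}+E\,\Pi\big(d_H(f,f_0)>(M-1)\epsilon_n\mid\mathcal D\big)+o(1).$$
Let $n\to\infty$ and then $M\to\infty$. ∎

### Examples

In each example $\mu$ is arbitrary, $d$ and $A$ are fixed, and $L_n=O(\log^{3/2}n)$.

**Stationary processes with a random spectral measure.** On $[0,1]^d$, take the covariance $\kappa^2\int\cos(\omega\cdot(x-y))\,dF_\theta(\omega)$, where $F_\theta$ is a probability measure. Suppose that $\int(1+|\omega|)^{2s}\,dF_\theta\le n^A$ on $\Theta_n$, for a fixed $s\in(0,1]$.

Use the dictionary of functions $(1+|\omega|)^{-s}\cos(\omega\cdot x)$ and $(1+|\omega|)^{-s}\sin(\omega\cdot x)$, each with weight $(1+|\omega|)^{2s}\,dF_\theta$. Then $V=2n^A$. Elements with $|\omega|>\eta^{-1/s}$ are within $\eta$ of zero, and all elements are Lipschitz in $\omega$, so $v=O(1)$. Since $E|f(x)-f(y)|^2\le Cn^A|x-y|^{2s}$, Dudley's entropy bound gives $w=O(\sqrt{\log n})$.

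In particular, consider the squared-exponential prior $W(\theta x)$ with $\theta^d$ Gamma distributed, due to van der Vaart and van Zanten [17]. Let $f_0\in C^\alpha[0,1]^d$. Their Theorem 3.1 gives sup-norm prior mass, sieve and entropy bounds. By the standard argument [3], these imply (a) and (c) with $\epsilon_n=n^{-\alpha/(2\alpha+d)}\log^{d+1}n$. Condition (b) holds with $\Theta_n=\{\theta\le n\}$. Hence **the unclipped posterior contracts in $L_2(\mu)$ at rate $n^{-\alpha/(2\alpha+d)}\log^{d+5/2}n$, for every $\alpha>0$ and every $\mu$.**

**Tree ensembles with Gaussian leaves.** Let $f$ be a sum of $T$ trees on $[0,1]^d$ with axis-parallel splits and independent $N(0,\kappa^2/T)$ leaf values. Let $\Theta_n$ consist of the ensembles with at most $n^A$ leaves in total.

Use the dictionary of indicators of boxes, for which $v=O(d)$, and give each leaf mass $1/T$. Given the trees, $f(x)$ ranges over at most $(Cn^A)^d$ distinct Gaussian variables, so $w=O(\sqrt{\log n})$.

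**Shallow networks.** Let $f(x)=\kappa m^{-1/2}\sum_{j\le m}\zeta_j\tanh(a_j\cdot x+b_j)$, with independent standard normal $\zeta_j$ and $m\le n^A$. The prior on the hidden weights is arbitrary. Here $V=1$.

Round $\tanh$ to a grid of mesh $\eta$. The rounded values at $2n$ points are determined by the signs of $O(n/\eta)$ affine functions of $(a,b)$, so $v=O(d)$. The same count in the variable $x$, with $\eta=m^{-1/2}$, gives $w=O(\sqrt{\log n})$.

## 6. Sharpness

**Theorem 11.** *Let $\mu$ be uniform on $[0,1]$, $f_0=0$ and $n\ge5$. In each case below there is a finite class $\mathcal F\ni0$ whose nonzero members have a common norm $t$, such that the uniform prior on $\mathcal F$ satisfies*
$$E\,\Pi(\|f-f_0\|=t\mid\mathcal D)\ge1/3 .$$

*(a) Let $2^J\le n$, $\lambda_0\ge\dots\ge\lambda_J>0$, and $\lambda_k=0$ for $k>J$. Then one can arrange that $\log|\mathcal F|\le2^{J+1}$, that $\mathcal F$ has admissible sup-norm nets of radii $\lambda_k$, and that*
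$$t^2\ge\frac1{32n}\sum_k2^k\lambda_k^2 .$$

*(b) Let $m\ge2$ and $K\ge1$ be integers with $m\log(nK)\ge8n$, and let $t>0$. Then one can arrange that $|\mathcal F|\le Km+1$, and that $\mathcal F$ lies in $K$ linear spaces on which $\|g\|_\infty\le\sqrt m\|g\|$.*

*Proof.* If a nonzero member of $\mathcal F$ vanishes on the design, it has the same posterior mass as $0$. The posterior mass of $0$ is then at most $1/2$. It suffices to make this event have probability at least $2/3$.

(a) For $k\le J$ and $l\le2^{2^k}$, choose mutually independent sets $A_{k,l}$ of measure $p_k=2^k/(16n)$. Let $\mathcal F$ consist of $0$ and all functions
$$\max_{k\le J}\lambda_k1_{A_{k,l_k}}.$$
Keeping only the indices below $k$, and adding $0$, gives a net of radius $\lambda_k$ and size at most $2^{2^k}$. For $k=0$ this net is $\{0\}$, and for $k=J+1$ it is $\mathcal F$. Since $\sum p_k\le1/2$,
$$t^2\ge\sum_k\lambda_k^2p_k\prod_{j<k}(1-p_j)\ge\frac12\sum_k\lambda_k^2p_k .$$

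The sets $A_{k,l}$ miss the design independently, each with probability $(1-p_k)^n\ge e^{-2^k/8}$. So the probability that, at some level $k$, no set misses the design is at most
$$\sum_{k\ge0}\exp\big(-2^{2^k}e^{-2^k/8}\big)\le\sum_{k\ge0}\exp\big(-e^{2^{k-1}}\big)<\frac13 .$$

(b) Take $K$ independent partitions of $[0,1]$ into $m$ cells of equal measure. The step functions on each partition satisfy $\|g\|_\infty\le\sqrt m\|g\|$. Let $\mathcal F$ consist of $0$ and the functions $t\sqrt m\,1_I$, where $I$ is any cell.

Considering $m\ge\sqrt n$ and $m<\sqrt n$ separately, the hypothesis gives $m\log(mK)\ge4n$. In particular $mK\ge9$. The expected number of empty cells is at least $Kme^{-2n/m}\ge\sqrt{Km}\ge3$. The indicators of being empty have nonpositive covariances. By Chebyshev's inequality, there is an empty cell with probability at least $2/3$. ∎

In both examples, take $n\rho^2\ge\log|\mathcal F|$. Then $Z\ge e^{-n\rho^2}$ always, $\Pi(\mathcal F^c)=0$, and $S\le e^{n\rho^2-nt^2/32}$. Rescaling $\mathcal F$ makes $t/\rho$ arbitrarily large. So the prior mass and entropy conditions hold, while the $L_2$ error exceeds any prescribed multiple of $\rho$. This has three consequences.

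- **Condition $(\ast)$ is optimal up to its constant.** In (a), $\Gamma_0(\mathcal U)\le\sqrt{32n}$ for every profile $(\lambda_k)$. Take $J\to\infty$, $2^J=o(n)$, $n\rho^2=2^{J+1}$, $r=t/2$ and $t/\rho$ large. For any profile with $\lambda_0^2=o(\sum2^k\lambda_k^2)$, we get $\mathcal R+S\to0$. So Theorem 1 is false with $6\sqrt n$ on the right side of $(\ast)$.
- **Condition (1) cannot be relaxed beyond a constant without further structure.** In the same example with a constant profile, $\|f\|_\infty\le8\rho^{-1}\|f\|$ on $\mathcal F$. So the inequality in (1) holds with $m_n\rho^2=64$ and $\delta=0$, yet contraction at rate $\rho$ fails.
- **The condition $m\log(nK)\le c_1n$ is optimal up to its constant**, jointly in $m$ and $K$, by (b).
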